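\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\Pt}{P_{\rm tot}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fJ}{\mathfrak{J}}
\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\Large \bf Uniqueness of the Covariant and Supertranslation-Invariant Angular Momentum Flux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
\noindent
Several inequivalent formulas for the flux of Lorentz charges through null infinity are both covariant and supertranslation invariant. We add two requirements: the fluxes of consecutive processes must add up, and the standard flux must be recovered when there is no memory. Without assuming linearity, locality or continuity, we prove three results for the flux between arbitrary cuts: 1) all supertranslation-invariant fluxes with these properties are parametrized by two additive functions of the memory; 2) exactly one of them is Lorentz covariant, if the total four-momentum of the spacetime may be used together with the Bondi data between the cuts; 3) none is covariant if only the data between the cuts may be used.

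The unique flux extends prescription A of Javadinezhad and Porrati to radiative cuts. In the rest frame of the total momentum it is the flux of Chen, Wang, Wang and Yau. In two-body scattering it differs from prescription B of Javadinezhad and Porrati already at $O(G^2)$.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{intro}

The symmetry group of null infinity, the BMS group~\cite{bms}, contains infinitely many Poincar\'e subgroups. In an era without radiation the shear singles out one of them~\cite{np}. The standard BMS charges~\cite{ds,wz} then give that era an angular momentum tensor with the same dependence on a spacetime origin as in special relativity. A burst of radiation generally leaves a permanent change in the shear, the memory, so the eras before and after the burst select different subgroups. To subtract the two angular momenta one must decide which origin of the late era corresponds to a given origin of the early one. This decision affects the mass dipole of a recoiling source, and a boost mixes the mass dipole with the angular momentum. It has practical consequences now that losses in black hole scattering are being computed at $O(G^4)$~\cite{4pm}.

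Supertranslation-invariant charges and fluxes were constructed in~\cite{comp,yau,jkp,jp22}, and their relation to memory was studied in~\cite{mww,rvw}. They contain a potential $C$ for the shear, whose $l=0,1$ harmonics are not determined by the metric. Chen, Wang, Wang and Yau (CWWY)~\cite{yau} set these harmonics to zero. Javadinezhad and Porrati~\cite{jp23} showed that this choice breaks boost covariance and that the missing harmonics are the spacetime origin. They obtained a covariant flux between $u=-\infty$ and $u=+\infty$ by placing the initial origin at the center of mass. For the final origin they offered two options: (A) keep the $l=0,1$ harmonics unchanged; (B) move to the final center of mass. Their later paper~\cite{jp25} adds further options and regards the different prescriptions as equally acceptable. A similar choice appears in scattering calculations, which have produced both a covariant mass dipole loss and a different, transverse-traceless one that needs a reference vector~\cite{hr}.

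To our knowledge, the possible invariant fluxes have not been classified, and no principle has been shown to select one of them. In this letter we do both. We ask that the flux emitted in two consecutive processes be the sum of the two fluxes. We also ask that it reduce to the standard flux when the initial and final Poincar\'e subgroups coincide, since in that case there is no ambiguity to resolve. Otherwise the flux can be any function of the Bondi data between two cuts and of the total four-momentum of the spacetime.

We find that exactly one such flux is covariant and supertranslation invariant, and that its dependence on the total momentum cannot be removed. Its total value is that of prescription A, imposed in the initial rest frame, and in that frame it is given by the CWWY formula on every cut. Thus the expression itself is known in a particular frame. What we add is the proof that it is forced, and that no covariant formula can do without a reference vector from outside the process. The obstruction is related in spirit to the observer dependence of angular momentum found by Flanagan and Nichols~\cite{fn14} for a specific transport law, but it applies to every formula.

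We begin by fixing notations and recalling the standard charges. Next we state the requirements and the theorem, and we construct the flux. We then prove uniqueness and explain why the total momentum is needed. Finally, we compare the flux with other prescriptions in gravitational scattering.

\section{Notations and Lorentz charges on an arbitrary cut}\label{notations}

The Bondi data on $\mathscr{I}^+$ are the shear $C_{AB}$, the mass aspect $m$ and the angular momentum aspect $N_A$. They are smooth functions of the retarded time $u$ and of the angles $\Theta$, normalized as in~\cite{jp23}:
\begin{align}
g_{uu}&=-1+\frac{2m}{r}+\dots,\qquad g_{AB}=r^2h_{AB}+rC_{AB}+\dots,\nonumber\\
g_{uA}&=\frac12D^BC_{AB}+\frac1r\Big[\frac23(N_A+uD_Am)-\frac1{16}D_A(C_{BC}C^{BC})\Big]+\dots .
\end{align}
Here $h_{AB}$ is the unit round metric, $D_A$ its covariant derivative, and we write $\oint=\int d^2\Theta\sqrt h$. We assume vacuum near $\mathscr{I}^+$. The shear is then free, the news is $N_{AB}=\partial_uC_{AB}$, and the aspects obey~\cite{fn,jp25}
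\begin{align}
\partial_um&=\tfrac14D^AD^BN_{AB}-\tfrac18N_{AB}N^{AB},\label{evm}\\
\partial_uN_A&=-uD_A\partial_um-\tfrac14D^B\big(D_BD^CC_{CA}-D_AD^CC_{CB}\big)\nonumber\\
&\quad+\tfrac14D_B\big(N^{BC}C_{CA}\big)+\tfrac12C_{AB}D_CN^{BC}.\label{evN}
\end{align}

Our signature is mostly plus, $(a\wedge b)^{\mu\nu}=a^\mu b^\nu-a^\nu b^\mu$, and $q^\mu=(1,\vec n(\Theta))$ is the null vector in the direction $\Theta$. Supertranslations form the space $\cS$ of smooth functions on the sphere. Under the Lorentz group they transform as homogeneous functions of $q$ of degree $1$. A Lorentz generator $\omega$, with conformal Killing vector $Y$, acts by
\begin{equation}
\delta_Yf=\omega^\mu{}_\nu q^\nu\frac{\partial f}{\partial q^\mu}=Y\cdot Df-\tfrac12(D\cdot Y)f .
\end{equation}
The translation by $a^\mu$ is $f=-a\cdot q$. Translations form the subspace $\cT$ of $l=0,1$ harmonics. We will use two standard facts. The integral $\oint$ of a function of degree $-2$ is Lorentz invariant. The symmetric operator $\DD=D^2(D^2+2)$ has kernel $\cT$ and maps degree $1$ covariantly to degree $-3$.

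A cut $S$ is a smooth surface $u=u_S(\Theta)$. We write $C_{AB}|_S$ for the tensor $C_{AB}(u_S(\Theta),\Theta)$ on the sphere. An {\em origin} for $S$ is a solution $C\in\cS$ of
\begin{equation}
\DD C=D^AD^B\big(C_{AB}|_S\big).\label{origin}
\end{equation}
Equivalently, $(2D_AD_B-h_{AB}D^2)C$ is the electric part of $C_{AB}|_S$. The origins for $S$ differ by translations, so they form a class $c_S\in\cS/\cT$. In a nonradiative era the surfaces $u=C(\Theta)$ are the cuts with no electric shear. Origins transform under BMS as cuts do; in particular $C\to C+f$ under $u\to u+f$.

On a cut of constant $u$, the standard charge of the BMS vector $(\alpha+\frac u2D\cdot Y)\partial_u+Y^A\partial_A$ is~\cite{ds,wz,fn,gps}
\begin{equation}
Q_S[\alpha,Y]=\frac1{8\pi G}\oint\Big[2\alpha m+Y^A\Big(N_A-\tfrac14C_{AB}D_CC^{BC}-\tfrac1{16}D_A(C_{BC}C^{BC})\Big)\Big].
\end{equation}
These charges are defined on all cuts and are BMS covariant. Their change between two cuts is the integral of the local density $-N^{AB}\delta C_{AB}/32\pi G$, where $\delta C_{AB}$ is the BMS variation of the shear. We call this the {\em standard flux}. On a general cut the part of the charge linear in $\alpha$ is $\frac1{4\pi G}\oint\alpha m_S$, where~\cite{cont,yau23}
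\begin{equation}
m_S=\hat m|_S+\tfrac14\DD C,\qquad \hat m=m-\tfrac14D^AD^BC_{AB},\qquad C\in c_S .\label{mS}
\end{equation}
The Bondi momentum and its loss between a cut $S_1$ and a later cut $S_2$ are
\begin{equation}
P^\mu(S)=\frac1{4\pi G}\oint m_Sq^\mu,\qquad P^\mu(S_1)-P^\mu(S_2)=\frac1{32\pi G}\oint\int_{u_{S_1}}^{u_{S_2}}du\,N_{AB}N^{AB}q^\mu.\label{Ploss}
\end{equation}

The Lorentz generators tangent to the surface $u=f(\Theta)$ have $\alpha=\delta_Yf$. We collect their charges in a tensor, $\frac12\omega_{\mu\nu}J^{\mu\nu}(S;f)=Q_S[\delta_Yf,Y]$. Then
\begin{equation}
J(S;f+f')=J(S;f)+j[m_S,f'],\qquad \tfrac12\omega_{\mu\nu}j^{\mu\nu}[m,f]\equiv\frac1{4\pi G}\oint m\,\delta_Yf .\label{shift}
\end{equation}
For a translation this is the familiar law
\begin{equation}
j[m_S,-a\cdot q]=-a\wedge P(S).\label{transl}
\end{equation}
When the data, the cut and $f$ are transformed together, $J(S;f)$ is invariant under supertranslations and is a Lorentz tensor. The CWWY charge is $J(S;C)$, with $C$ the origin that has no $l=0,1$ harmonics.\footnote{The sign of $j$ is reversed in papers that define $C$ with the opposite sign.}

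\section{A covariant flux between arbitrary cuts}\label{flux}

A {\em process} $X$ is a smooth solution of~\eqref{evm} and~\eqref{evN} on the closed region between a cut $S_1$ and a later cut $S_2$, with $P(S_2)$ future timelike. The news need not vanish on the cuts. The {\em memory} of $X$ is
\begin{equation}
\Delta_X=c_{S_2}-c_{S_1}\in\cS/\cT .
\end{equation}
We call $X$ {\em memoryless} if $\Delta_X=0$, that is, if its two cuts have the same origins. If an intermediate cut divides a process into an earlier part $X$ and a later part $X'$, we denote the whole by $X'X$ and call $X'$ a continuation of $X$.

Let $\Pt=Mv$ be the total (ADM) momentum of the spacetime, with $M>0$ and $v$ a future unit timelike vector. A process is {\em allowed} if $\Pt-P(S_1)$ is future causal or zero. By~\eqref{Ploss}, all parts and all continuations of an allowed process are allowed.

A {\em flux} assigns an antisymmetric tensor $F(X,C)$ to each allowed process $X$ and each initial origin $C\in c_{S_1}$. It may also depend on $\Pt$. Its sign is that of final minus initial charge. We impose four requirements.
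\begin{description}
\item[F1. Supertranslation invariance.] $F$ does not change when $X$ and $C$ are supertranslated together.
\item[F2. Additivity.] For each $X$ and $C$ there is a final origin $X\cdot C\in c_{S_2}$ such that, for every continuation $X'$,
\begin{equation}
F(X'X,C)=F(X,C)+F(X',X\cdot C).
\end{equation}
\item[F3. No correction without memory.] If $\Delta_X=0$, then $F(X,C)=J(S_2;C)-J(S_1;C)$.
\item[F4. Lorentz covariance.] $F$ transforms as a tensor when $X$, $C$ and $\Pt$ are Lorentz transformed together.
\end{description}
F1 and F4 are the properties sought in~\cite{jp23}. F2 asks only that {\em some} origin make the fluxes add up. We do not assume that $F$ is a difference of charges, or that it has any regularity.

To write a solution we need a projection onto translations. As in~\cite{cgw,bdh}, a timelike vector supplies one:
\begin{equation}
a^\mu_v[f]=\frac1{4\pi}\oint f\left[\frac{4v^\mu}{(-v\cdot q)^3}-\frac{3q^\mu}{(-v\cdot q)^4}\right],\qquad s_vf=f+a_v[f]\cdot q .\label{av}
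\end{equation}
The integrand has degree $-2$, so these formulas are covariant. In the rest frame of $v$, the function $-a_v[f]\cdot q$ is the $l\le1$ part of $f$ and $s_vf$ is its $l\geq2$ part. Thus $s_v$ depends only on the class of $f$, and it chooses one representative in each class of $\cS/\cT$. We define
\begin{equation}
\fF_v(X,C)=J(S_2;C+s_v\Delta_X)-J(S_1;C).\label{main}
\end{equation}
By~\eqref{shift}, this is the standard flux about $C$ plus the memory term $j[m_{S_2},s_v\Delta_X]$.

\medskip
\noindent{\bf Theorem.} {\em
\begin{enumerate}
\item For fixed $\Pt$, the fluxes obeying F1--F3 are exactly
\begin{equation}
F(X,C)=J\big(S_2;C+s(\Delta_X)\big)-J(S_1;C)+\cE(\Delta_X),\label{general}
\end{equation}
where $s(\Delta)\in\cS$ is a representative of the class $\Delta$, $\cE(\Delta)$ is an antisymmetric tensor, and both are additive functions of $\Delta$.
\item The only flux obeying F1--F4 is $\fF_v$.
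\item No flux obeying F1--F4 is independent of $\Pt$.
\end{enumerate}}

Existence is immediate. Expression~\eqref{general} obeys F1 because $J$ and $\Delta_X$ are supertranslation invariant. It obeys F2 with $X\cdot C=C+s(\Delta_X)$, and F3 because additive functions vanish at zero. The flux $\fF_v$ also obeys F4, because~\eqref{av} is covariant. The rest of the theorem is proved in the next two sections.

The flux~\eqref{main} is a difference of charges. For $x\in\mathbb R^4$, define
\begin{equation}
\fJ(S;x)=J(S;C),\qquad\text{with $C\in c_S$ fixed by }a_v[C]=x .\label{charge}
\end{equation}
Then $\fF_v=\fJ(S_2;x)-\fJ(S_1;x)$ and $\fJ(S;x+a)=\fJ(S;x)-a\wedge P(S)$. The charges of all cuts, radiative or not, are therefore referred to a single Minkowski space of origins. In the rest frame of $\Pt$, the $\fJ(S;0)$ are the CWWY charges. If the limits $u\to\pm\infty$ exist and $x$ lies on the initial center of mass worldline, the total flux is prescription A of~\cite{jp23}, imposed in that frame.

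The charges~\eqref{charge} are also continuous under uniform convergence of cuts. This was proved for rotations in~\cite{cont}, and the same strategy covers all six components. Work in the rest frame of $v$. The quadratic form $\oint C\,\DD C$ is Lorentz invariant, so $j[\DD C,C]=0$. Equations~\eqref{mS} and~\eqref{shift} then give
\begin{equation}
\fJ(S;x)=J(S;0)+j[\hat m|_S,C].
\end{equation}
The first term is continuous because it has a local flux. In the second, $\hat m|_S$ and $C_{AB}|_S$ converge uniformly when the cuts do. The electric part is an orthogonal projection, so it converges in $L^2$. Since the $l\le1$ part of $C$ is fixed, $C$ converges in the Sobolev space $H^2$, which suffices for $j$.

\section{Classification of invariant fluxes and uniqueness}\label{unique}

Throughout this section $\Pt$ is fixed and all processes are allowed. The idea is that memoryless radiation connects so many states that F2 and F3 leave no room for a correction that depends on anything but the memory.

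\subsection{Connecting nonradiative states}

Let $U$ be the set of vectors $P$ such that both $P$ and $\Pt-P$ are future timelike. It is open and convex, and a process whose initial and final momenta lie in $U$ is allowed. A {\em quiet state} is a solution with zero news, purely electric shear and momentum in $U$. The term of~\eqref{evN} linear in the shear vanishes for electric shear, so a quiet state is independent of $u$. It is specified by its class of origins $c$ and by $m$ and $N_A$. We say that a process ends in a quiet state if it coincides with that state near a final cut of constant $u$. We need three constructions.

\paragraph{Slow ramps.} Interpolate between two given shears with a fixed smooth profile stretched over a time $\tau$. The news is $O(1/\tau)$, so by~\eqref{Ploss} the momentum changes by $O(1/\tau)$. We can integrate~\eqref{evm} and~\eqref{evN} forward or backward. Hence, for any quiet state $z$ and any class $c$, there is a process from $z$ to some quiet state of class $c$, and a process from some quiet state of class $c$ to $z$.

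\paragraph{Pulses.} The next statement is a form of gluing for the leading Bondi data. Gluing characteristic data by inserting radiation is an established method~\cite{glue}, and localized pulses at null infinity were recently used to match the aspects in~\cite{slabs}. We prove the version we need.

\medskip
\noindent{\bf Lemma 1.} {\em Let two quiet states have the same shear $C^0_{AB}$ and aspects $(m,N_A)$ and $(m',N'_A)$, with $m'<m$ everywhere. Then there is a solution that equals the first state up to any prescribed time and equals the second at late times.}

\medskip
Consider a pulse $C_{AB}=C^0_{AB}+b_{AB}(u-g(\Theta),\Theta)$. The profile $b_{AB}(t,\Theta)$ is supported in $0\le t\le1$, and $g$ is an angle-dependent delay. Let a dot denote $\partial_t$. Since $\int dt\,\dot b_{AB}=0$, eq.~\eqref{evm} shows that the pulse lowers $m$ by
\begin{equation}
e=\tfrac18\int dt\,\dot b_{AB}\dot b^{AB}.
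\end{equation}
Every smooth $e>0$ can be obtained. Indeed, for a real orthonormal basis $\epsilon^{(i)}_{AB}$ of the electric $l=2$ tensor harmonics, the sum $\sum_i\epsilon^{(i)}_{AB}\epsilon^{(i)AB}$ is rotation invariant, and we rescale the basis to make it $1$. We then take $b_{AB}=\sqrt e\sum_i\beta_i(t)\epsilon^{(i)}_{AB}$, where the $\beta_i$ have disjoint supports and $\int dt\,\dot\beta_i^2=8$.

Now integrate~\eqref{evN} across the pulse, substituting $u=t+g$. All terms containing $C^0_{AB}$ drop out. The second and third terms give contributions independent of $g$, as one sees by taking the angular derivatives outside the integral. The $g$-dependent part of the first term is $D_A(eg)$. That of the last term is
\begin{equation}
-\tfrac12D_Cg\int dt\,b_{AB}\ddot b^{BC}=\tfrac12D_Cg\int dt\,\dot b_{AB}\dot b^{BC}=2eD_Ag .
\end{equation}
Here we used $\dot b_{AB}\dot b^{BC}=\frac12\delta_A^C\,\dot b_{DE}\dot b^{DE}$, valid for symmetric traceless tensors in two dimensions. The pulse therefore changes $N_A$ by
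\begin{equation}
K_A[b]+3eD_Ag+gD_Ae=K_A[b]+e^{2/3}D_A\phi,\qquad \phi=3e^{1/3}g,\label{pulse}
\end{equation}
where $K_A[b]$ depends only on the profile.

We use four pulses, labeled by $k=0,1,2,3$, with
\begin{equation}
e_0=\rho^{3/2},\qquad e_i=\rho^{3/2}(2+n_i)^{3/2}\quad(i=1,2,3).
\end{equation}
The smooth function $\rho>0$ is fixed by $\sum_ke_k=m-m'$. If the pulses do not overlap, their effects add, and it remains to solve
\begin{equation}
D_A\phi_0+\sum_i(2+n_i)D_A\phi_i=V_A,\qquad V_A\equiv\frac1\rho\Big(N'_A-N_A-\sum_kK_A[b_k]\Big).
\end{equation}
Since $\sum_iD_An_iD_Bn_i=h_{AB}$, we have $V_A=\sum_iV_iD_An_i$ with $V_i=V\cdot Dn_i$. A solution is
\begin{equation}
\phi_0=t_0+\sum_i(2+n_i)V_i,\qquad \phi_i=t_i-V_i,
\end{equation}
with arbitrary constants $t_k$. Raising $t_k$ increases the delay $g_k=\phi_k/(3e_k^{1/3})$ at every angle without bound. We choose $t_0$ so that the first pulse starts after the prescribed time, and then $t_1,t_2,t_3$ in turn so that each pulse starts after the previous one has ended. This proves the lemma.

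\paragraph{Turning off the news.} {\em Every process has memoryless continuations that end in quiet states, and their momentum losses fill an open subset of $\mathbb R^4$.}

To see this, let $S$ be the final cut and let $\tilde C_{AB}$ be a smooth extension of the shear beyond it. For $u\geq u_S$ set
\begin{equation}
C_{AB}=C_{AB}|_S+\theta\Big(\frac{u-u_S}{\varepsilon}\Big)\big(\tilde C_{AB}-C_{AB}|_S\big),
\end{equation}
where $\theta(t)$ is smooth, equals $1$ near $t=0$ and vanishes for $t\geq1$. The news stays bounded as $\varepsilon\to0$, so the momentum loss is $O(\varepsilon)$. Next remove the magnetic part of the shear by a slow ramp. Finally emit one pulse with small $e>0$. Its momentum $\frac1{4\pi G}\oint eq^\mu$ is timelike and ranges over an open set as $e$ varies. The final momentum lies in $U$ when the three losses are small.

\subsection{The correction depends only on the memory}

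Let $F$ obey F1--F3. We first show that the flux determines the final origin. Let $C'$ and $C''=C'-a\cdot q$ be origins for the final cut of $X$, and let $W$ range over the memoryless continuations of $X$. By F3 and~\eqref{transl}, $F(W,C'')-F(W,C')$ is the wedge product of $a$ with the momentum lost in $W$. These losses fill an open set, so
\begin{equation}
F(W,C')=F(W,C'')\ \text{ for all }W\quad\Longrightarrow\quad C'=C''.\label{test}
\end{equation}
This has three consequences.
\begin{description}
\item[(a)] If $X$ is memoryless, then $X\cdot C=C$. Indeed, F3 gives $F(WX,C)=F(X,C)+F(W,C)$, and comparison with F2 gives $F(W,X\cdot C)=F(W,C)$.
\item[(b)] $(X'X)\cdot C=X'\cdot(X\cdot C)$. Expanding $F(WX'X,C)$ by F2 in the two possible ways gives $F(W,(X'X)\cdot C)=F(W,X'\cdot(X\cdot C))$.
\item[(c)] If $F$ is covariant under a BMS transformation $\Lambda$ that fixes $\Pt$, then $(\Lambda X)\cdot(\Lambda C)=\Lambda(X\cdot C)$. This follows from
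\begin{align*}
F\big(\Lambda W,(\Lambda X)\cdot(\Lambda C)\big)&=F\big(\Lambda(WX),\Lambda C\big)-F(\Lambda X,\Lambda C)\\
&=\Lambda F(W,X\cdot C)=F\big(\Lambda W,\Lambda(X\cdot C)\big).
\end{align*}
By F1 it applies to all supertranslations.
\end{description}

Define the remainder $\cE$, and a map $\Phi_X$ acting on an origin $C$ and an antisymmetric tensor $L$, by
\begin{align}
\cE(X,C)&=F(X,C)-J(S_2;X\cdot C)+J(S_1;C),\nonumber\\
\Phi_X(C,L)&=\big(X\cdot C,\;L+\cE(X,C)\big).
\end{align}
From F2, F3, (a) and (b) we obtain
\begin{equation}
\Phi_{X'X}=\Phi_{X'}\Phi_X,\qquad \Phi_X={\rm id}\ \text{ if }\Delta_X=0 .\label{comp}
\end{equation}

We now prove that {\em $\Phi_X$ depends only on the initial and final classes $c_1$ and $c_2$.} Fix these classes. Appending a memoryless continuation does not change $\Phi_X$, so we may assume that $X$ ends in a quiet state $z$ of class $c_2$.

Suppose that $X$ and $\tilde X$ both start in the class $c_1$ and end in $z$. By waiting in the state $z$ we can give them the same final cut. Let $Z$ be a slow ramp from $z$ to a quiet state of class $c_1$, and let $Z'$ be a further ramp to the class $c_2$. The processes $ZX$, $Z\tilde X$ and $Z'Z$ are memoryless, so~\eqref{comp} gives
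\begin{equation}
\Phi_X=\Phi_{Z'}\Phi_Z\Phi_X=\Phi_{Z'}=\Phi_{Z'}\Phi_Z\Phi_{\tilde X}=\Phi_{\tilde X}.
\end{equation}
Call this common map $\Phi^z$. It is defined for every quiet state of class $c_2$, since each is reached from $c_1$ by a slow ramp. By~\eqref{comp}, it is the same for two quiet states joined by a memoryless process.

Take any two quiet states $z_0,z_1$ of class $c_2$ and interpolate their aspects linearly. Since $U$ is convex, this gives quiet states $z_t$, $0\le t\le1$, with mass aspects $m_t$. Fix $t$ and choose a constant $\varepsilon>0$ so small that $m_t-\varepsilon$ still has momentum in $U$. For all $t'$ close to $t$ we have $m_{t'}>m_t-\varepsilon$ everywhere. By Lemma~1, all these $z_{t'}$ evolve without memory into one and the same quiet state, with aspects $(m_t-\varepsilon,0)$. So $\Phi^{z_t}$ is locally constant in $t$, and $\Phi^{z_0}=\Phi^{z_1}$. This proves the claim.

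Since $C$ determines $c_1$, it follows that $X\cdot C-C$ and $\cE(X,C)$ are functions of $\Delta_X$ and $C$ alone. By F1 and (c), both are unchanged by a supertranslation. A supertranslation preserves $\Delta_X$ and shifts $C$ by an arbitrary function, so neither depends on $C$:
\begin{equation}
X\cdot C=C+s(\Delta_X),\qquad \cE(X,C)=\cE(\Delta_X).
\end{equation}
The function $s(\Delta)$ lies in the class $\Delta$ because $X\cdot C\in c_2$. Any two memories can be produced by consecutive slow ramps, so~\eqref{comp} makes $s$ and $\cE$ additive. This proves part 1 of the theorem.

\subsection{Rotations remove the remaining freedom}

Assume now F4 as well, and go to the rest frame of $\Pt$. Identify $\cS/\cT$ with the space $\cS_{\geq2}$ of smooth functions with harmonics $l\geq2$. By (c), the additive maps $s-s_v$ and $\cE$ commute with rotations. The first takes values in $\cT$, which has spins $0$ and $1$. The second takes values in the antisymmetric tensors, which are two copies of spin $1$. If these maps were continuous they would vanish by Schur's lemma. Continuity is in fact unnecessary.

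\medskip
\noindent{\bf Lemma 2.} {\em Let $\mathcal V$ be a finite sum of representations of $SO(3)$ of spins $0$ and $1$. Every additive map $\lambda:\cS_{\geq2}\to\mathcal V$ that commutes with rotations is zero.}

\medskip
Let $R$ be the rotation about the $i$-th axis by the argument of $\zeta=(3+4\sqrt{-1})/5$. The polynomial $p(t)=(t-1)(5t^2-6t+5)$ has roots $1,\zeta,\zeta^{-1}$, so $p(R)$ vanishes on $\mathcal V$. Its coefficients are integers, so additivity gives $\lambda(p(R)f)=p(R)\lambda(f)=0$ for all $f$.

On harmonics with azimuthal number $k$ about that axis, $p(R)$ is multiplication by a number of modulus
\begin{equation}
5\,|\zeta^{k-1}-1|\,|\zeta^k-1|\,|\zeta^{k+1}-1| .
\end{equation}
The number $\zeta$ is algebraic but is not an algebraic integer, so it is not a root of unity. Baker's bound on linear forms in logarithms (\cite{baker}, Theorem 3.1), applied to $\log\zeta$ and $\log(-1)$, then provides constants $\kappa_1,\kappa_2>0$ with $|\zeta^k-1|\geq\kappa_1|k|^{-\kappa_2}$ for all integers $k\neq0$. Let $\Pi_i$ be the projector onto $|k|\geq2$. The harmonic coefficients of a smooth function decay faster than any power of $l$, and $|k|\le l$. So every function in $\Pi_i\cS_{\geq2}$ equals $p(R)f$ for some $f\in\cS_{\geq2}$, and $\lambda\circ\Pi_i=0$.

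On the harmonics of degree $l$, the rotation generators obey the operator inequalities $\hat l_i^2\le1+l^2\Pi_i$. Summing over the three axes gives
\begin{equation}
\Pi\equiv\Pi_1+\Pi_2+\Pi_3\;\geq\;\frac{l(l+1)-3}{l^2}\;\geq\;\frac34\qquad(l\geq2).
\end{equation}
Thus $\Pi$ is invertible on $\cS_{\geq2}$, and $\lambda(f)=\sum_i\lambda(\Pi_i\Pi^{-1}f)=0$. This proves the lemma.

We conclude that $s=s_v$ and $\cE=0$, which is part 2 of the theorem. The argument used only the rotations that fix $v$. So it also shows that {\em in a given rest frame, the CWWY flux is the only rotation-covariant flux obeying F1--F3.}

\section{Interpretation of the dependence on the total momentum}\label{interp}

To prove part 3 we only need to show that $\fF_v$ really depends on $v$. Equations~\eqref{shift}, \eqref{transl} and~\eqref{main} give the exact relation
\begin{equation}
\fF_{v'}(X,C)-\fF_v(X,C)=a_{v'}[s_v\Delta_X]\wedge P(S_2).\label{vdep}
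\end{equation}
Take $v=(1,\vec 0)$ and let $v'$ have a small velocity $\delta\vec v$. Let $X$ be a slow ramp with quadrupolar memory, $s_v\Delta_X=\Delta_{ij}n_in_j$, where $\Delta_{ij}$ is symmetric, traceless and nonzero. To first order in $\delta\vec v$, the time component of the bracket in~\eqref{av} is unchanged and its space components change by $4\delta v_i-12n_in_j\delta v_j$. The angular average of $n_in_j\Delta_{kl}n_kn_l$ is $\frac2{15}\Delta_{ij}$, so
\begin{equation}
a_{v'}[s_v\Delta_X]=\Big(0,\,-\tfrac85\Delta_{ij}\delta v_j\Big)+O(\delta v^2).\label{kick}
\end{equation}
For a suitable small $\delta\vec v$ this vector is nonzero and spacelike, so its wedge product with the timelike vector $P(S_2)$ does not vanish. For large $M$ the process $X$ is allowed both for $\Pt=Mv$ and for $\Pt=Mv'$. By part 2, a flux independent of $\Pt$ would equal both $\fF_v$ and $\fF_{v'}$ on $X$. This is impossible, and the theorem is proved.

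Equation~\eqref{kick} has a simple meaning. Suppose that a source emits two bursts, and that we apply prescription A to each in the rest frame that the source had just before it. The first burst gives the source a kick $\delta\vec v$. The two frames then disagree about which part of the second memory is a displacement of the origin. To first order, the sum of the two fluxes exceeds the flux of the whole process by~\eqref{vdep}, with the displacement~\eqref{kick} given by the first kick times the second quadrupole memory. The theorem says that no formula built from the data of each burst, however nonlinear or nonlocal, can repair this.

The known constructions illustrate the alternatives. Prescription A, applied in the initial rest frame of each process, keeps F1, F3 and F4, so it must violate additivity. The same holds for the standard flux about the initial origin, which is the first option of~\cite{jp25}. Prescription B is a difference of intrinsic spins. It keeps F1, F2 and F4, but it discards the orbital part of the flux even when there is no memory, so it violates F3. The CWWY flux in an arbitrarily chosen frame keeps F1--F3 and is not covariant under boosts.

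\section{Difference between the prescriptions in gravitational scattering}\label{scatt}

The choice made by the theorem matters at the lowest order of perturbation theory. Consider bodies with future-directed momenta $p_a=M_av_a$. Set $\eta_a=+1$ for outgoing bodies and $\eta_a=-1$ for incoming ones, and write $w_a=-v_a\cdot q$ and $\gamma_{ab}=-v_a\cdot v_b$. We use the usual perturbative Bondi data~\cite{vv,rvw}. The initial shear is electric, the news is $O(G^2)$ and decays as $u^{-2}$, and the mass aspects $m^\pm$ at $u=\pm\infty$ are the sums of $m_a=GM_a/w_a^3$ over outgoing or incoming bodies. The radiated momentum and the standard flux about the initial origin are then $O(G^3)$. We drop terms of that order, so $\sum_a\eta_ap_a=0$ and $\fF_v=j[m^+,s_v\Delta]$.

On functions of $w_a$ the Laplacian is $\partial_{w_a}(2v_a^0w_a-w_a^2-1)\partial_{w_a}$. This gives $\DD(w_a\log w_a)=2w_a^{-3}+6w_a-8v_a^0$. By~\eqref{evm} and momentum conservation, the memory is the class of the known function~\cite{vv}
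\begin{equation}
B=2G\sum_b\eta_bM_bw_b\log w_b ,
\end{equation}
which is homogeneous of degree $1$. In the rest frame of $v_a$, an elementary integral gives
\begin{equation}
\frac1{4\pi}\oint w_b\log w_b=\chi(\gamma_{ab})-\frac{\gamma_{ab}}2,\qquad \chi(\gamma)=\Big(\gamma^2-\frac12\Big)\frac{{\rm arccosh}\,\gamma}{\sqrt{\gamma^2-1}} .\label{chi}
\end{equation}
The term linear in $\gamma_{ab}$ cancels in the sum over $b$. By Lorentz invariance, $\oint m_a\delta_YB$ equals the variation of $\oint m_aB$ under $v_a\to v_a+\omega v_a$ at fixed $B$. Since $\delta\gamma_{ab}=\frac12\omega_{\mu\nu}(v_a\wedge v_b)^{\mu\nu}$, we find
\begin{equation}
j[m_a,B]=2G\sum_b\eta_b\,\chi'(\gamma_{ab})\,p_a\wedge p_b .\label{jab}
\end{equation}

Let $m_{\rm tot}=GM/(-v\cdot q)^3$. It is constant in the rest frame, where its Lorentz variation has $l=1$, so $j[m_{\rm tot},s_v\Delta]=0$. Also, $m^+-m_{\rm tot}$ carries no momentum, so its contribution to $j$ is insensitive to translations. Hence $\fF_v=j[m^+-m_{\rm tot},B]$, and~\eqref{jab} gives, in any Lorentz frame,
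\begin{align}
\fF_v&=-\mathcal J-2G\sum_b\eta_b\,\chi'(\gamma_b)\,\Pt\wedge p_b,\qquad \gamma_b=-v\cdot v_b,\label{pm}\\
\mathcal J&\equiv-j[m^+,B]=2G\sum_{a\in{\rm out}}\sum_{b\in{\rm in}}\chi'(\gamma_{ab})\,p_a\wedge p_b .
\end{align}
The tensor $\mathcal J$ is the static loss obtained from amplitudes~\cite{dhr,man}. The second term in~\eqref{pm} has only boost components in the center of mass frame, so the angular momentum loss in that frame is the known one~\cite{dam}. A mismatch of this kind between the amplitude formula and fluxes computed from the shear was already noticed in~\cite{rvw,hr}.

The covariance of $\mathcal J$ does not contradict the theorem, because $\mathcal J$ uses the $l\le1$ harmonics of $B$, which the memory does not determine. For instance, let body 1 break up isotropically into fragments of Lorentz factor $\gamma>1$, while body 2 is a spectator. At first order in $G$, eq.~\eqref{chi} gives $B=-\kappa\,p_1\cdot q$ with $\kappa=G\,(2\chi(\gamma)/\gamma-1)>0$. There is no memory at this order, yet $\mathcal J=\kappa\,p_1\wedge p_2$.

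For two bodies with incoming momenta $p_1,p_2$, let $Q=O(G)$ be the impulse on body 1, and define $I(\gamma)=4\chi'(\gamma)-4\chi'(1)$. Then~\eqref{pm} becomes
\begin{equation}
\fF_v=-\frac G2\Big\{I(\gamma_{12})(p_1-p_2)+\big[I(\gamma_1)-I(\gamma_2)\big]\Pt\Big\}\wedge Q+O(G^3).
\end{equation}
Set $p_\infty^2=\gamma_{12}^2-1$. In the center of mass frame we have $\gamma_1^2-1=M_2^2p_\infty^2/M^2$, $\gamma_2^2-1=M_1^2p_\infty^2/M^2$ and $p_1^0-p_2^0=(M_1^2-M_2^2)/M$. We expand $I(\gamma)=\frac85(\gamma^2-1)-\frac{24}{35}(\gamma^2-1)^2+\dots$. The terms of order $p_\infty^2$ cancel in the boost components, leaving
\begin{equation}
\fF_v^{0i}=\left[\frac{24}{35}\,\frac{M_1M_2(M_1-M_2)}{(M_1+M_2)^2}\,p_\infty^4+O(p_\infty^6)\right]GQ^i+O(G^3).
\end{equation}
In prescription B these components vanish at $O(G^2)$, since the initial and final boost charges are set to zero in rest frames that agree to that order. The agreement of A and B at $O(G^2)$ found in~\cite{jp23} therefore holds for the angular momentum in the center of mass frame, but not for the full tensor when the masses differ. In a generic moving frame the two angular momentum fluxes differ at $O(G^2)$.

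We close with the scope of the theorem. Requirements F1--F4 are imposed on all smooth solutions of the vacuum Bondi equations with allowed momenta; we have not asked which of these extend to a regular interior. Also, $\Pt$ is the only information admitted from outside the process. If a further direction is supplied, such as that of the total spin, uniqueness fails: any pair $(s,\cE)$ in~\eqref{general} that commutes with the rotations about that direction gives a covariant flux.

\end{document}
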